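\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kh}{\hat{K}_\infty}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\dan}{\text{-}\mathrm{an}}

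\title[Locally analytic vectors and implicit functions]
{Locally analytic vectors and the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Colmez proved that a semilinear representation over the completion
of a $p$-adic Lie extension descends to its locally analytic vectors. We deduce
this from cyclotomic Sen theory by one application of the implicit function
theorem. We also prove, in about a page, the nonvanishing of the Sen operator
on which the result depends. The same method gives the structure of the rings
of analytic vectors, using Sen theory only in finite dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cyclotomic Sen theory}
Let $K\subset\Qpbar$ be a finite extension of $\Qp$, and let $\Cp$ be the
completion of $\Qpbar$. Throughout, $K_\infty/K$ is a Galois extension whose
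group $\Gamma$ is a $p$-adic Lie group with infinite inertia subgroup. Put
$\gfr=\Lie\Gamma$ and $d=\dim\Gamma$. We write $g\mapsto\bar g$ for the
projection of $G_K=\Gal(\Qpbar/K)$ onto $\Gamma$, $H$ for its kernel, and
$\ell:G_K\to\Zp$ for the logarithm of the cyclotomic character.
Representations are continuous and finite dimensional. The words ``for $g$
near $1$'' mean ``for all $g$ in some open subgroup of $G_K$''.

The only result of Sen theory that we assume is the classical one
\cite[\S2]{Sen80}.

\begin{theo}[Sen]\label{sen}
Let $X$ be a semilinear $\Cp$-representation of an open subgroup $G$ of $G_K$.
There are a basis $e=(e_1,\dots,e_r)$ of $X$ and a matrix $A\in\M_r(\Qpbar)$
such that
\[ g(e)=e\cdot\exp(\ell(g)A)\qquad\text{for $g$ near $1$.} \]
The endomorphism of $X$ with matrix $A$, called the Sen operator, commutes
with $G$.
\end{theo}

\subsection{Descent to locally analytic vectors}
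If $\Gamma$ acts continuously on a $\Qp$-Banach space $W$, we denote by
$W^\la$ the space of those $w$ for which $\gamma\mapsto\gamma(w)$ is locally
$\Qp$-analytic. It is enough to test this near $\gamma=1$. Sums, products and
inverses of locally analytic functions are locally analytic, so $\Kh^\la$ is a
field. Our purpose is to give a simpler proof of the main theorem of Berger and
Colmez \cite[Th.~1.7 and~3.4]{BC}.

\begin{theo}\label{main}
For every semilinear $\Kh$-representation $W$ of $\Gamma$, the map
\[ \Kh\otimes_{\Kh^\la}W^\la\longrightarrow W \]
is an isomorphism.
\end{theo}

Here is the idea. In Sen's basis $e$ of $\Cp\otimes W$, the action of $g$ is
analytic in $\ell(g)$, whereas we want it to be analytic in $\bar g$. Passing
to the basis $e\cdot\exp(zA)$ replaces $\ell(g)$ by $g(z)+\ell(g)$. Now
Theorem~\ref{sen}, applied to a linear representation of $\Gamma$, provides an
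analytic function $f$ such that $g(f(1,t))=f(\bar g,g(t)+\ell(g))$.
\emph{Choose $z$ so that $f(1,z)$ is algebraic.} Then $f(\bar g,g(z)+\ell(g))$
is constant for $g$ near $1$, and the implicit function theorem expresses
$g(z)+\ell(g)$ analytically in terms of $\bar g$. The details are
in~\S\ref{descent}.

\begin{rema}
(i) Twisting Sen's basis by an exponential is the idea of \cite[\S3.2]{BC}.
There it is carried out in the field of locally analytic vectors of the
completion of $K_\infty(\mu_{p^\infty})$. Two cases are distinguished,
according to the degree of this compositum over $K_\infty$. In the main one,
the element $z$ is extracted from the Jordan form of a Sen operator, with two
further cases \cite[Lem.~3.6]{BC}. The choice of $z$ made above needs no
auxiliary tower, no norm estimates on analytic vectors and no eigenvalues, and
it is the same in all these cases.

(ii) The construction of $z$ in \cite{BC} uses a second theorem of Sen
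\cite[\S5]{Sen73}: the Sen operator is nonzero if inertia has infinite image.
Sen derives it from his comparison of the ramification and Lie filtrations
\cite{Sen72}. Another proof uses $p$-adic differential equations
\cite[\S5.6]{Ber}, and \cite[Rem.~1.10]{BC} indicates a route through Sen
theory in infinite dimension. We prove it in \S\ref{inertia} directly from
Ax's lemma and local reciprocity. The linearization by Ax's lemma is Sen's
(see also \cite[\S3]{Ohk}), and the use of $p$-th powers of units to control
ramification is classical \cite{Wym,Sen72}. The shortcut is an explicit element
of trace~$1$, thanks to which a crude lower bound on ramification suffices in
place of \cite{Sen72}.

(iii) Later work treats more general rings through the Tate--Sen formalism or
derived locally analytic vectors \cite{Pan,RC,Por1,Por2}. For an arbitrary
$K_\infty$, the recent treatment of higher locally analytic vectors in
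\cite[\S2]{GPP} still goes through the compositum and \cite[Lem.~3.6]{BC}.
\end{rema}

\subsection{The rings of analytic vectors}\label{introrings}
The method also gives the general description of $\Kh^\la$ in
\cite[Th.~1.9 and~6.1]{BC}. Let $\Gamma'=\exp\Lambda$ be a uniform open
subgroup of $\Gamma$, so that $\Lambda$ is a lattice in $\gfr$ with
$[\Lambda,\Lambda]\subset2p\Lambda$. The groups $\Gamma_n$, $n\geq1$, of
\cite{BC} are of this form. The Campbell--Hausdorff series makes the polydisc
with coordinate lattice $\Lambda$ into an affinoid group $\GG$, with
$\GG(\Qp)=\Gamma'$ and $\GG(\Cp)=\exp(\OO_{\Cp}\otimes\Lambda)$. Let
$K'=K_\infty^{\Gamma'}$, and let $\Kh^{\Gamma'\dan}$ be the Banach
$K'$-algebra of elements whose orbit map on $\Gamma'$ lies in the Tate algebra
$\OO(\GG_{\Cp})$. The field $\Kh^\la$ is the union of these algebras.

\begin{theo}\label{structure}
Let $\theta$ be the Sen operator of a faithful $\Qp$-representation of an open
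subgroup of $\Gamma$. Then $\theta$ is a nonzero element of $\Cp\otimes\gfr$.
If $\HH=\exp(\Cp\theta\cap(\OO_{\Cp}\otimes\Lambda))$ acts on $\GG_{\Cp}$ by
left translation, orbit maps induce an isomorphism
\[ \Cp\hat\otimes_{K'}\Kh^{\Gamma'\dan}\xrightarrow{\ \sim\ }
\OO(\GG_{\Cp})^{\HH}\simeq\Cp\langle y_1,\dots,y_{d-1}\rangle. \]
In particular, the $\Cp$-points of $\Kh^{\Gamma'\dan}$ over $K'$ form the
ball $\HH\backslash\GG(\Cp)$, of dimension $d-1$.
\end{theo}

\begin{rema}
The proof in \cite[\S6]{BC} applies Sen theory, with uniform integral
estimates, to the Banach space of analytic functions on $\Gamma'$. The one in
\S\ref{rings} is a change of coordinates on $\GG$. That section is not used in
the proof of Theorem~\ref{main}.
\end{rema}

\section{Reminders and complements}

Let $v$ be the valuation of $\Cp$ with $v(p)=1$. Congruences modulo $p^m$ are
taken modulo $p^m\OO_{\Cp}$, entry by entry for matrices.

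\subsection{Ax's lemma and local reciprocity}\label{recall}
We use the Ax--Sen--Tate theorem, $\Cp^{G_F}=\hat F$ for every subfield $F$ of
$\Qpbar$ containing $\Qp$. We also use three classical facts about a finite
extension $F$ of $\Qp$.

\begin{itemize}
\item[(A)] If $y\in\Cp$ and $g(y)\equiv y\bmod p^m$ for all $g\in G_F$, there
is $y'\in F$ with $y'\equiv y\bmod p^{m-2}$.

\item[(R)] For $E/F$ finite abelian, the reciprocity map
$\rec_F:F^\times\to G_F^{\mathrm{ab}}$ induces
$F^\times/\Nm_{E/F}E^\times\simeq\Gal(E/F)$. The norm group is open, and the
units map onto the inertia subgroup. If $y\in E^\times$, the image of
$\rec_E(y)$ in $G_F^{\mathrm{ab}}$ is $\rec_F(\Nm_{E/F}y)$.

\item[(N)] Let $E/F$ be finite abelian, and let $t\in v(F^\times)$ be
positive. Suppose that every $x\in F$ with $v(x-1)>t$ is a norm from $E$. Then
every such $x$ is the norm of some $y\in E$ with $v(y-1)\geq v(x-1)-t$.
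\end{itemize}

Fact (A) is \cite[Prop.~1]{Ax}, applied to an algebraic number congruent to
$y$ modulo $p^m$; note that $p/(p-1)^2\leq2$. For (R), see
\cite[XI, XIII, XIV]{Ser}. Fact (N) restates the behaviour of the norm on the
unit filtration \cite[V, \S\S2 and 6; XV, \S2]{Ser}. Indeed, put
$T=e(F/\Qp)t$. The hypothesis says that $\Gal(E/F)^u=1$ for all real $u>T$.
So, for integers $m>T$, the Herbrand function satisfies
$\psi(m)\geq e(E/F)(m-T)$, and $\Nm_{E/F}(U_E^{\psi(m)})=U_F^m$.

\subsection{Periods and inertia}\label{inertia}

\begin{prop}[Sen]\label{nonzero}
Let $G$ be an open subgroup of $G_K$ and $\rho:G\to\GL_N(\Qp)$ a
representation. If some $Q\in\GL_N(\Cp)$ satisfies $g(Q)=Q\rho(g)$ for $g$
near $1$, then the inertia subgroup of $G$ has finite image under $\rho$.
\end{prop}

\begin{proof}
Multiply $Q$ on the left by an algebraic matrix close to $Q^{-1}$, and shrink
$G$. We may then assume that $Q\in\GL_N(\OO_{\Cp})$, and that $g(Q)=Q\rho(g)$
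and $\rho(g)\equiv1\bmod p^2$ for all $g\in G$. For $n\geq2$, let $G_n$ be the
kernel of $\rho\bmod p^n$ and let $F_n$ be its fixed field. The map
$g\mapsto\rho(g)-1\bmod p^{2n}$ is additive on $G_n$. Hence $G_n/G_{n+2}$ is
abelian, and $g\mapsto g^p$ sends $G_n\setminus G_{n+1}$ into
$G_{n+1}\setminus G_{n+2}$.

Suppose that inertia has infinite image. Then it meets some
$G_{n_0}\setminus G_{n_0+1}$, and taking $p$-th powers shows that the abelian
$p$-extension $F_{n+1}/F_n$ is ramified for every $n\geq n_0$. By (R), some
principal unit $x_n\in F_n$ is not a norm from $F_{n+1}$. Choose $x_n$ with
$t_n=v(x_n-1)>0$ maximal, and lift $\rec_{F_n}(x_n)$ to
$\sigma_n\in G_n\setminus G_{n+1}$. Every principal unit $x$ satisfies
\begin{equation}\label{power}
v(x^p-1)\geq v(x-1)+\min(v(x-1),1).
\end{equation}
So by (N), $x_n^p$ is the norm of some $u\in F_{n+1}$ with
$v(u-1)\geq\min(t_n,1)$. The image of $\rec_{F_{n+1}}(u)$ in $G_n/G_{n+2}$ is
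$\sigma_n^p\neq1$, so $u$ is not a norm from $F_{n+2}$. Thus
$t_{n+1}\geq\min(t_n,1)$, and
\[ t_n\geq\varepsilon:=\min(t_{n_0},1)>0\qquad\text{for all $n\geq n_0$.} \]

Fix $n\geq n_0$ so large that $k=n-2$ satisfies $k\varepsilon\geq4$. By (A),
there is $Q_n\in\GL_N(\OO_{F_n})$ with $Q_n\equiv Q\bmod p^k$. The matrix
$R=Q_n^{-1}Q$ is congruent to $1$ modulo $p^k$, and therefore
\[ g(R)-R=R(\rho(g)-1)\equiv\rho(g)-1\bmod p^{n+k}\qquad(g\in G_n). \]
As $\sigma_n\notin G_{n+1}$, there is a linear form $\lambda$ on matrices, with
coefficients in $p^{-n}\Zp$, such that $\lambda(\rho(\sigma_n)-1)=1$. Then
$\eta(g)=\lambda(\rho(g)-1)\bmod p^k$ is a homomorphism
$G_n\to\mathbf{Z}/p^k\mathbf{Z}$, and $y=\lambda(R)$ satisfies
$g(y)-y\equiv\eta(g)\bmod p^k$. The fixed field $E$ of $\ker\eta$ is cyclic of
degree $p^k$ over $F_n$, with generator $\sigma_n$. By (A) again, there is
$y'\in E$ with $y'\equiv y\bmod p^{k-2}$. The element
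\[ \alpha=\frac{1+y'-\sigma_n(y')}{p^k}\in E \]
has $\Tr_{E/F_n}(\alpha)=1$ and $v(\alpha)\geq-2$.

Put $x=x_n^{p^{k-1}}$. By \eqref{power}, $v(x-1)\geq k\varepsilon\geq4$. Hence
$\exp(\alpha\log x)$ converges in $E$, and its norm to $F_n$ is $x$. But
$\rec_{F_n}(x)$ acts on $E$ as $\sigma_n^{p^{k-1}}\neq1$. This contradicts~(R).
\end{proof}

\section{Descent to locally analytic vectors}\label{descent}

Theorem~\ref{main} rests on the following lemma, which we prove afterwards.

\begin{lemm}\label{key}
There are arbitrarily small $z\in\Cp$ with the following property: for some
$\Cp$-valued function $\tau$, analytic on a neighbourhood of $1$ in $\Gamma$,
\[ g(z)+\ell(g)=\tau(\bar g)\qquad\text{for $g$ near $1$.} \]
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=\Cp\otimes_{\Kh}W$, so that $X^H=W$. Let $Y$ be the set of $x\in X$ such
that $g(x)=\phi(\bar g)$ for $g$ near $1$, for some $X$-valued function $\phi$
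analytic near $1\in\Gamma$. Take $e$ and $A$ as in Theorem~\ref{sen}, and take
$z$ as in Lemma~\ref{key}, small enough for $\exp(zA)$ to converge. For $g$
near $1$,
\[ g\bigl(e\cdot\exp(zA)\bigr)=e\cdot\exp\bigl((\ell(g)+g(z))A\bigr)
=e\cdot\exp(\tau(\bar g)A). \]
Thus $Y$ contains a $\Cp$-basis of $X$.

The set $Y$ is a $\Qpbar$-vector space. It is stable under $H$, because
$g(hx)=h(h^{-1}gh)(x)=h(\phi(\bar g))$ for $h\in H$ and $g$ near $1$. Each of
its elements is fixed by an open subgroup of $H$. By Galois descent for
$\Qpbar/K_\infty$, it is therefore spanned by $Y^H$. Moreover
$Y^H\subset W^\la$, since $G_K\to\Gamma$ is open and $W$ is closed in $X$. So
$W^\la$ spans $X$ over $\Cp$, and hence contains a basis $w_1,\dots,w_r$ of $W$
over $\Kh$.

Finally, let $w=\sum b_iw_i$ with $b_i\in\Kh$, so that
$\gamma(w)=\sum\gamma(b_i)\gamma(w_i)$. If the $b_i$ are locally analytic, so
is $w$. Conversely, if $w$ is, then Cramer's rule expresses $\gamma(b_i)$ as a
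quotient of locally analytic functions of $\gamma$ whose denominator does not
vanish (this step is as in \cite[Prop.~2.3]{BC}). Hence
$W^\la=\bigoplus_i\Kh^\la w_i$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $\rho$ be an analytic representation of an open subgroup of $\Gamma$ in
$\GL_N(\Qp)$, under which the inertia subgroup $I$ has infinite image. (The
adjoint representation will do unless $\Lie I$ is central. In that case $\gfr$
is abelian, as $\Lie I$ has codimension at most $1$, and an open subgroup
$\Zp^d$ embeds in the diagonal matrices.) Applied to $\Cp\otimes\rho$,
Theorem~\ref{sen} gives $P\in\GL_N(\Cp)$ and $\Theta\in\M_N(\Qpbar)$ with
$\rho(\bar g)g(P)=P\exp(\ell(g)\Theta)$ for $g$ near $1$. Therefore
\begin{equation}\label{flow}
\rho(\bar g)\cdot g\bigl(P\exp(t\Theta)\bigr)
=P\exp\bigl((g(t)+\ell(g))\Theta\bigr)
\end{equation}
for $g$ near $1$ and all small $t\in\Cp$. Proposition~\ref{nonzero}, with
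$Q=P^{-1}$, shows that $\Theta\neq0$.

Choose $i,j$ with $(P\Theta)_{ij}\neq0$, and put
\[ f(M,t)=\bigl(M^{-1}P\exp(t\Theta)\bigr)_{ij} \]
for $M\in\GL_N(\Cp)$ and $t$ small. The function $f$ is analytic, and
$\partial_tf(1,t)\neq0$ for small $t$. So $f(1,\cdot)$ is open near $0$, and
there are arbitrarily small $z$ for which $a=f(1,z)$ lies in $\Qpbar$. For $g$
near $1$, \eqref{flow} gives
\[ a=g(a)=f\bigl(\rho(\bar g),\,g(z)+\ell(g)\bigr). \]
By the implicit function theorem over $\Cp$, the solutions of $f(M,t)=a$ near
$(1,z)$ form the graph $t=T(M)$ of an analytic function. The point
$(\rho(\bar g),g(z)+\ell(g))$ tends to $(1,z)$ as $g\to1$. We may therefore
take $\tau=T\circ\rho$.
\end{proof}

\section{Structure of the rings of analytic vectors}\label{rings}

We keep the notation of \S\ref{introrings}. Let $\rho$ be the faithful
representation of Theorem~\ref{structure}; we use it to view $\gfr$ inside
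$\M_N(\Qp)$. As in \S\ref{descent}, there are $P$ and $\Theta\neq0$ satisfying
\eqref{flow}, and $\theta=P\Theta P^{-1}$. For $B\in\GL_N(\Qpbar)$, replacing
$(P,\Theta)$ by $(PB,B^{-1}\Theta B)$ preserves both \eqref{flow} and $\theta$.

The first lemma is a result of Colmez \cite[Th.~2]{Col}. Here we obtain it by
choosing an algebraic value once more.

\begin{lemm}\label{constant}
Let $\phi$ be a power series converging on a closed disc $D\subset\Cp$ of
positive radius about $0$, and let $F/K$ be finite with $\ell(G_F)\subset D$.
If $g(\phi(t))=\phi(g(t)+\ell(g))$ for all $g\in G_F$ and $t\in D$, then $\phi$
is a constant in $F$.
\end{lemm}

\begin{proof}
If $\phi$ is not constant, choose $z\in D$ with $\phi'(z)\neq0$ and
$\phi(z)\in\Qpbar$. Since $\phi$ is injective near $z$, we get $g(z)+\ell(g)=z$
for $g$ near $1$. Proposition~\ref{nonzero} then applies to the representation
$\left(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\right)$, with
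$Q=\left(\begin{smallmatrix}1&-z\\0&1\end{smallmatrix}\right)$. This is absurd,
as $\ell$ has infinite image on inertia. So $\phi$ is constant, and its value
is fixed by $G_F$.
\end{proof}

\begin{lemm}\label{ingroup}
One can choose $P$ and $\Theta$ so that $\Theta\in\Qpbar\otimes\gfr$ and $P$
is the exponential of an arbitrarily small element of $\Cp\otimes\gfr$.
\end{lemm}

\begin{proof}
Let $\sfr$ be the $\Qp$-span of a complement of $\gfr\cap\M_N(\Zp)$ in
$\M_N(\Zp)$. Let $U=1+p^m\M_N(\OO_{\Cp})$, with $m\geq2$ as large as we wish.
Let $U_\gfr$ and $U_\sfr$ be the sets of elements of $U$ whose logarithm lies
in $\Cp\otimes\gfr$ and in $\Cp\otimes\sfr$ respectively. Then $U_\gfr$ is a
group. Multiplication $U_\gfr\times U_\sfr\to U$ is an isomorphism of polydiscs
defined over $\Qp$, because in the coordinates $p^{-m}\log$ it is congruent to
addition modulo~$p$.

Taking $B$ close to $P^{-1}$, we may assume that $P\in U$. For small $t$, write
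$P\exp(t\Theta)=x(t)s(t)$ with $x(t)\in U_\gfr$ and $s(t)\in U_\sfr$. For $g$
near $1$ we have $\rho(\bar g)\in U_\gfr$, so \eqref{flow} gives
$g(s(t))=s(g(t)+\ell(g))$. By Lemma~\ref{constant}, $s$ is a constant algebraic
matrix. After a further change by $B=s^{-1}$, we have
$P\exp(t\Theta)\in U_\gfr$ for all small $t$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{ingroup}, $\theta=P\Theta P^{-1}$ is a nonzero element of
$\Cp\otimes\gfr$. Moreover, we can regard $P$ as a point of $\GG(\Cp)$, and
then $\bar g\cdot g(P)=P\exp(\ell(g)\Theta)$ in $\GG(\Cp)$ for $g$ near $1$.
Let $D$ be the disc of those $t$ for which
$t\Theta\in\OO_{\Cp}\otimes\Lambda$. Choose a finite Galois extension $F/K'$
such that $\Theta\in F\otimes\gfr$, that $\ell(G_F)\subset D$, and that the
preceding relation holds on $G_F$.

Let $G_{K'}$ act on $\GG(\Cp)$ by $g\star x=\bar g\cdot g(x)$, and semilinearly
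on $S=\OO(\GG_{\Cp})$ by $(g\phi)(g\star x)=g(\phi(x))$. An element $\phi$ of
$S$ is determined by its restriction to $\Gamma'$. It is thus invariant exactly
when $\phi(\bar g)=g(\phi(1))$ for all $g\in G_{K'}$, that is, when it is the
orbit map of an element of $\Kh$. So $S^{G_{K'}}=\Kh^{\Gamma'\dan}$, which is
also the starting point of \cite[\S6]{BC}.

Extend a multiple of $\Theta$ to a basis of $\OO_F\otimes\Lambda$ by vectors
$b_1,\dots,b_{d-1}$. The Campbell--Hausdorff law on $\Lambda$ is congruent to
addition modulo $p$, so
\[ (t,y)\longmapsto P\exp(t\Theta)\exp(y_1b_1+\dots+y_{d-1}b_{d-1}) \]
is an isomorphism from the polydisc $D\times\OO_{\Cp}^{d-1}$ onto $\GG_{\Cp}$.
In these coordinates,
\[ g\star(t,y)=(g(t)+\ell(g),\,g(y))\quad(g\in G_F),\qquad
\exp(u\theta)\cdot(t,y)=(t+u,\,y)\quad(u\in D). \]
Conjugation by $P$ preserves $\OO_{\Cp}\otimes\Lambda$, so $\HH=\exp(D\theta)$.
The second formula therefore gives $S^\HH=\Cp\langle y\rangle$ and identifies
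$\HH\backslash\GG(\Cp)$ with $\OO_{\Cp}^{d-1}$. The first formula, with
Lemma~\ref{constant} applied to the coefficient of each monomial in $y$, gives
$S^{G_F}=F\langle y\rangle$. By Galois descent for the finite extension $F/K'$,
\[ F\otimes_{K'}\Kh^{\Gamma'\dan}=S^{G_F}=F\langle y_1,\dots,y_{d-1}\rangle. \]
Extending scalars to $\Cp$ completes the proof.
\end{proof}

\begin{rema}
Since $\theta$ commutes with $H$, it lies in $\Kh\otimes\gfr$. The group $\HH$
and the map of Theorem~\ref{structure} are thus defined over $\Kh$. The Banach
space $\Cp$ is of countable type over $\Kh$, so it has a continuous linear
projection onto $\Kh$. The map over $\Kh$ is then a retract of the map over
$\Cp$, and so is an isomorphism. Hence the theorem holds with $\Cp$ replaced by
any complete subfield containing $\Kh$, which includes the fields allowed in
\cite[Th.~6.1]{BC}.
\end{rema}

\end{document}
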